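\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Which Reflection Groups Have a Flag Major Index?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adin and Roichman expressed the Hilbert series of the diagonal invariants of a
wreath product as a sum over factorizations of the identity, weighted by the
flag major index. We determine all irreducible complex reflection groups which
have a flag major index with this property. Apart from four exceptional groups,
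the answer is the same when an arbitrary function on the group is allowed as
the weight. For the exceptional groups of rank two, no such formula exists even
if the sum is taken over another finite group.
\end{abstract}

\section{Introduction}

\subsection{Outline}

Let $W\subset GL(V)$ be a finite complex reflection group, acting on the
symmetric algebra $P=S(V)$. The \emph{diagonal invariant algebra}
$(P^{\otimes t})^W$ contains the \emph{tensor invariant algebra}
$(P^W)^{\otimes t}$. Denote their multigraded Hilbert series by $F_D$ and
$F_T$. The main theorem of Adin and Roichman [AR, Theorem 4.1], which extends
work of Garsia and Gessel [GG] on $S_n$, states that for $W=C_r\wr S_n$ and all
$t\ge1$
\begin{equation}\label{AR}
\frac{F_D(q_1,\dots,q_t)}{F_T(q_1,\dots,q_t)}
=\sum_{g_1\cdots g_t=1}q_1^{\mu(g_1)}\cdots q_t^{\mu(g_t)},
\end{equation}
where the $g_i$ run over $W$ and $\mu$ is the flag major index.

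A formula for type $D$ was found by Biagioli and Caselli [BC]. The most general
extension known to us is due to Caselli [Cas]. It covers all the groups
$G(r,p,n)$, but its sum runs over the \emph{dual group} $G(r,1,n)/C_p$, which is
not always isomorphic to $G(r,p,n)$. Shwartz, Adin and Roichman [SAR] defined
flag major indices on $G(r,p,n)$ itself when $\gcd(n,p,r/p)=1$, and showed that
they have the correct one-variable distribution. They also showed that
$G(p^2,p,p)$, $p$ prime, has no perfect basis with this distribution. These
results do not decide whether \eqref{AR} can hold on $D_4$, for example, or on
any exceptional group.

In this paper we find the exact range of the theorem of [AR] among irreducible
reflection groups. The main tool is a reformulation of \eqref{AR} as a statement
about eigenvalues in the group algebra, which can then be reduced modulo primes.

Definitions are given in Subsection 1.2 and the results in Subsection 1.3.
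Section 2 reviews the known positive cases. The eigenvalue interpretation is
developed in Section 3, and applied to groups of rank two in Section 4.
Section 5 treats arbitrary statistics, and Section 6 completes the
classification of flag major indices.

\subsection{Molien Statistics and Flag Bases}

Let $\Gamma$ be a finite group. A function $\mu:\Gamma\to\N=\{0,1,\dots\}$ is a
\emph{Molien statistic for $W$} if \eqref{AR} holds for all $t\geq1$, with the
$g_i$ running over $\Gamma$. If there is one with $\Gamma=W$, we say that $W$
\emph{carries} a Molien statistic.

Following [SAR], a sequence $(a_1,\dots,a_s)$ in $\Gamma$, with integers
$m_i\ge2$, is a \emph{basis} if every $g\in\Gamma$ can be written in exactly one
way as
\[
g=a_s^{k_s}\cdots a_1^{k_1}\qquad(0\le k_i<m_i).
\]
The \emph{flag major index} of $g$ is then $k_1+\dots+k_s$. We call the basis a
\emph{flag basis} if, as in [AR], for each $j$ the products
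$a_j^{k_j}\cdots a_1^{k_1}$ form a subgroup $\Gamma_j$.

We use the Shephard--Todd notation. The group $G(r,p,n)$, where $p\mid r$,
consists of the $n\times n$ monomial matrices $g$ whose nonzero entries are
$r$-th roots of unity and have a product $\delta(g)$ satisfying
$\delta(g)^{r/p}=1$. Call an irreducible reflection group \emph{self-dual} if it
is a symmetric group, or a group $G(r,p,n)$ such that
\[
\gcd(p,n)=1,\qquad\text{or}\qquad n=2\text{ and }r/p\text{ is odd}.
\]
The name reflects the fact that these are the groups $G(r,p,n)$ which are
isomorphic to their duals [Cas, CM].

\subsection{Main Results}

\begin{mthm}\label{T1}
An irreducible complex reflection group $W$ has a flag basis whose flag major
index is a Molien statistic for $W$ if and only if $W$ is self-dual. For
$W\ne E_6$ the same holds with ``basis'' in place of ``flag basis''.
\end{mthm}

In almost all cases nothing needs to be assumed about the statistic.

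\begin{mthm}\label{T2}
Let $W$ be an irreducible complex reflection group other than $H_3$, $G_{24}$,
$G_{33}$ and $E_6$. Then $W$ carries a Molien statistic if and only if $W$ is
self-dual.
\end{mthm}

Thus no function on $D_n$ ($n\ge4$ even), $F_4$, $H_4$, $E_7$ or $E_8$ satisfies
\eqref{AR}. The dual group in Caselli's formula is therefore unavoidable. In
rank two we can also show that his formula has no analogue outside the infinite
family.

\begin{mthm}\label{T3}
If $W$ is one of the nineteen exceptional groups $G_4,\dots,G_{22}$ of rank two,
then no finite group $\Gamma$ admits a Molien statistic for $W$.
\end{mthm}

The ``if'' parts of Theorems \ref{T1} and \ref{T2} are known. The new results
are the ``only if'' parts and Theorem \ref{T3}. We have not removed the four
exceptions in Theorem \ref{T2}; see Section 7.

Degrees, centers and other standard data on reflection groups are taken from
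[LT], and conjugacy classes of Weyl groups from [Car].

\section{The Groups $G(r,p,n)$ and Their Duals}

The results of this section are due to Adin and Roichman [AR] for $p=1$, and to
Caselli [Cas] and Caselli--Marberg [CM] in general. We include short proofs in
the language of bases. The sorting argument goes back to [GG].

Let $\omega=e^{2\pi\ii/r}$, and let $x_1,\dots,x_n$ be the standard basis of
$\C^n$. Define $\tau_i\in G(r,1,n)$ by
\[
x_1\mapsto\omega x_i,\qquad x_j\mapsto x_{j-1}\ \ (1<j\le i),\qquad
x_j\mapsto x_j\ \ (j>i).
\]
By [AR, Section 2], these elements form a flag basis with $m_i=ri$, the order of
$\tau_i$. (Elements with $m_i=1$ are omitted.) Since $\tau_n^n=\omega I$, their
images form a flag basis of $G^*=G(r,1,n)/C_p$, where $C_p$ is the scalar
subgroup of order $p$. The orders of the images are $r,2r,\dots,(n-1)r,nr/p$,
which are the degrees $d_1,\dots,d_n$ of $G(r,p,n)$.

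\begin{thm}\label{dual}
The flag major index of this basis of $G^*$ is a Molien statistic for
$G(r,p,n)$.
\end{thm}

\begin{proof}
For $f\in\N^n$, let $\sigma_f(1),\dots,\sigma_f(n)$ list the indices by
decreasing value of $f$, with ties in increasing order. Define
\[
g_f(x_k)=\omega^{f(\sigma_f(k))}x_{\sigma_f(k)}.
\]
Then $\tau_ng_f=g_{f'}$, where $f'=(f(2),\dots,f(n),f(1)+1)$. The map
$f\mapsto f'$ is a bijection onto the vectors with nonzero last entry, while
$g_f\in G(r,1,n-1)$ if $f(n)=0$. By induction on $n$,
\[
H(q):=\sum_fq^{|f|}g_f=(1-q\tau_n)^{-1}\cdots(1-q\tau_1)^{-1}.
\]
The image of $H(q)$ in $\Z[G^*][[q]]$ is therefore
$\sum_gq^{\mu(g)}g\big/\prod_i(1-q^{d_i})$. It remains to show that $F_D$ counts
the tuples $(f_1,\dots,f_t)$ with $g_{f_1}\cdots g_{f_t}\in C_p$.

Encode such a tuple by the $t\times n$ matrix $M$ whose $i$-th row is
$f_i\circ(\sigma_{f_1}\cdots\sigma_{f_{i-1}})^{-1}$. This is a bijection from all
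tuples to all matrices over $\N$. By induction on $t$, the product
$g_{f_1}\cdots g_{f_t}$ sends $x_k$ to $\omega^{c(\sigma(k))}x_{\sigma(k)}$. Here
$c(j)$ is the sum of column $j$, and $\sigma$ lists the columns in decreasing
lexicographic order, read from the last row up, with ties in increasing order.

So the product lies in $C_p$ exactly when the columns are already sorted and all
$c(j)$ are congruent modulo $r$ to the same multiple of $r/p$. The second
condition says that the monomial with exponent matrix $M$ is fixed by the
diagonal matrices in $G(r,p,n)$. The first selects one monomial in each
$S_n$-orbit. These orbit sums form a basis of the diagonal invariants.
\end{proof}

\begin{claim}\label{iso}
If $G(r,p,n)$ is self-dual, then $G^*\cong G(r,p,n)$.
\end{claim}

\begin{proof}
If $\gcd(p,n)=1$, choose $u$ prime to $r$ with $pu=1+an$ for an integer $a$. The
homomorphism $g\mapsto\delta(g)^ag$ maps $G(r,1,n)$ into $G(r,p,n)$ with kernel
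$C_p$. Comparing orders shows that it is onto.

Now let $n=2$ and let $e=r/p$ be odd. In terms of exponents, the diagonal
subgroup of $G(r,p,2)$ is $\langle(1,-1)\rangle\oplus\langle(p,p)\rangle$. That
of $G^*$ is identified with $\Z_r\oplus\Z_e$ by $(a,b)\mapsto(a-b,a+b)$. Both
groups are thus split extensions of $\Z_r\oplus\Z_e$ by an involution acting as
$(-1,1)$.
\end{proof}

Removing the trivial summand from the permutation representation of $S_n$ does
not change $F_D/F_T$. The ``if'' parts of Theorems \ref{T1} and \ref{T2} follow.

\section{An Eigenvalue Interpretation}

From now on $W$ is irreducible of rank $n$, with degrees $d_1,\dots,d_n\ge2$. Its
center $Z$ consists of scalars, which we identify with roots of unity. Put
$N=\sum(d_i-1)$. The graded character of the coinvariant algebra is the
polynomial
\begin{equation}\label{chi}
\chi(w;q)=\sum_{k=0}^N\chi_k(w)q^k=\frac{\prod_i(1-q^{d_i})}{\det(1-qw)}.
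\end{equation}
We have $\chi_1(w)=\tr w$ and $\chi_N(w)=\det(w)^{-1}$. Formula \eqref{chi} also
shows the following.
\begin{itemize}
\item[$(*)$] A root of unity $\xi^{-1}$ of order $m$ has multiplicity at most
$\#\{i:m\mid d_i\}$ as an eigenvalue of $w$. Equality holds if and only if
$\chi(w;\xi)\ne0$.
\end{itemize}

Let $\mu:\Gamma\to\N$ be a Molien statistic for $W$, and put
\[
\theta_k=\sum_{\mu(g)=k}g,\qquad \theta(q)=\sum_k\theta_kq^k .
\]
For $x\in\C\Gamma$ and a conjugacy class $K$, let $x[K]$ be the sum of the
coefficients of $x$ on $K$. By Molien's theorem, \eqref{AR} says that
\begin{equation}\label{mol}
\big(\theta(q_1)\cdots\theta(q_t)\big)[1]
=\frac1{|W|}\sum_{w\in W}\chi(w;q_1)\cdots\chi(w;q_t).
\end{equation}
Taking $t=2$ and $q_2=1$ shows that $\theta_k$ has $\chi_k(1)$ terms. In
particular $|\Gamma|=|W|$. Taking $t=1$ then gives $\theta_0=1$.

Let $A$ and $A_\Z$ be the complex algebra and the ring generated by the
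$\theta_k$. A \emph{type} is the set of all elements of $W$ with a given
characteristic polynomial.

\begin{lem}\label{tri}
There is a homomorphism $x\mapsto\hat x$ from $A$ to the functions on $W$ which
are constant on types, with $\hat\theta_k=\chi_k$. In a suitable basis of the
regular representation, every $x\in A$ is triangular with diagonal
$(\hat x(w))_{w\in W}$. Moreover, for each type $C$ there is a character $L_C$
of $\Gamma$, of degree $|C|$, such that
\begin{equation}\label{coef}
x[K]=\frac{|K|}{|W|}\sum_C\overline{L_C(K)}\,\hat x(C)\qquad(x\in A).
\end{equation}
The sum of the $L_C$ is the regular character, and
$L_{\overline C}=\overline{L_C}$, where $\overline C$ is the type with the
conjugate eigenvalues.
\end{lem}

\begin{proof}
Let the free algebra on $X_0,\dots,X_N$ act on $\C\Gamma$ by $X_k\mapsto\theta_k$,
and on a line $\C_w$ by $X_k\mapsto\chi_k(w)$. Two lines are isomorphic exactly
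when their indices have the same type. By \eqref{mol}, the modules $\C\Gamma$
and $\bigoplus_w\C_w$ have the same traces. Hence they have the same composition
factors, which proves the first two assertions.

For an irreducible representation $\rho$ of $\Gamma$, let $m(\rho,C)$ be the
multiplicity in $\rho$ of the composition factor $\C_w$, $w\in C$. Put
$L_C=\sum_\rho m(\rho,C)\rho$. Since
\[
\sum_\rho m(\rho,C)\dim\rho=|C|,\qquad\sum_Cm(\rho,C)=\dim\rho,
\]
the degree and the sum are as stated. We have
$\tr\rho(x)=\sum_Cm(\rho,C)\hat x(C)$, and \eqref{coef} follows by Fourier
inversion. Finally $m(\bar\rho,\overline C)=m(\rho,C)$, because the $\theta_k$
have real coefficients.
\end{proof}

For the major index on $S_n$, this triangularity is part of the theory of
Solomon's descent algebra [So, GaR]. The $L_C$ generalize the higher Lie
characters, and \eqref{coef} is modeled on a theorem of Gessel and Reutenauer
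[GeR]. The point here is that this structure follows from \eqref{AR} alone.

\begin{lem}\label{center}
For each $\zeta\in Z$, the function $\lambda_\zeta(g)=\zeta^{\mu(g)}$ is a linear
character of $\Gamma$, of the same order as $\zeta$. It equals $L_{\{\zeta\}}$,
and $L_{\zeta C}=\lambda_\zeta L_C$ for every type $C$.
\end{lem}

\begin{proof}
The type $\{\zeta\}$ has one element, so $\lambda=L_{\{\zeta\}}$ is linear, and
\[
\lambda(\theta_k)=\chi_k(\zeta)=\zeta^k\chi_k(1).
\]
The left-hand side is a sum of $\chi_k(1)$ numbers of modulus one, so each of
them equals $\zeta^k$. The order is as stated because $\mu$ takes the value $1$.
The last assertion follows from
$(\lambda\otimes\rho)(\theta_k)=\zeta^k\rho(\theta_k)$ and
$\chi_k(\zeta w)=\zeta^k\chi_k(w)$.
\end{proof}

Let $\ell$ be a prime. Each $w\in W$ is uniquely the product of a commuting
$\ell$-part and $\ell'$-part. Here an \emph{$\ell$-section} will mean the set of
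all $w$ whose $\ell'$-part has a given type. Let $\cO$ be the completion of
$\Z[e^{2\pi\ii/|W|}]$ at a prime $\mathfrak p$ above $\ell$, and let
$A_\cO=A_\Z\otimes\cO\subset\cO\Gamma$. The map $x\mapsto\hat x$ and formula
\eqref{coef} extend linearly to $A_\cO$.

\begin{lem}\label{sec}
For each $\ell$-section $S$ there is an idempotent $e_S\in A_\cO$ such that
$\hat e_S$ is the indicator function of $S$. The character $\sum_{C\subset S}L_C$
vanishes on all elements of order divisible by $\ell$.
\end{lem}

\begin{proof}
Each $w$ defines a homomorphism $x\mapsto\hat x(w)$ from $A_\cO$ onto the residue
field. By \eqref{chi}, two of them agree if and only if
$\det(1-qw)\equiv\det(1-qw')\pmod{\mathfrak p}$, that is, if and only if $w$ and
$w'$ lie in the same section. By the Chinese remainder theorem, there is
$x\in A_\cO$ with $\hat x\equiv1$ on $S$ and $\hat x\equiv0$ elsewhere. In each
finite ring $A_\cO/\ell^jA_\cO$ the sequence $x^{k!}$ is eventually constant and
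idempotent. Take $e_S=\lim_k x^{k!}$.

The projective module $\cO\Gamma e_S$ has character
$\sum_\rho\tr\rho(e_S)\,\rho=\sum_{C\subset S}L_C$. The character of a projective
$\cO\Gamma$-module vanishes on elements of order divisible by $\ell$
[Se, Theorem 36].
\end{proof}

\section{Exceptional Groups of Rank Two}

\begin{proof}[Proof of Theorem \ref{T3}]
The quotient $W/Z$ is one of the rotation groups $A_4$, $S_4$, $A_5$. Suppose
that $\mu:\Gamma\to\N$ is a Molien statistic for $W$. Then $\theta_N$ is a single
group element, so
\[
x=\theta_1=a_1+a_2\qquad\text{and}\qquad y=\theta_1\theta_N=b_1+b_2
\]
are sums of two group elements. We have $\hat x(w)=\tr w$ and
$\hat y(w)=\tr w/\det w=\overline{\tr w}$. By irreducibility $(xy)[1]=1$, so we
may assume that $a_1b_1=1$. With $u=a_2a_1^{-1}$ and $v=b_1^{-1}b_2$,
\[
x=(1+u)a_1,\qquad y=b_1(1+v),\qquad xy=(1+u)(1+v).
\]

The trace of $w$ vanishes exactly when its image in $W/Z$ is an involution. The
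proportion of such elements is $1/4$, $3/8$ or $1/4$. By Lemma \ref{tri}, $x$ and
$y$ are singular in the regular representation, and have rank at least $5|W|/8$.
But $1+u$ is invertible if $u$ has odd order, and has rank $|W|/2$ if $u$ has
order $2$. Hence $u$ has even order greater than $2$, and so does $v$.

Now put $X=xy-1=u+v+uv$. Then $\hat X(w)=|\tr w|^2-1$ is the character of the
three-dimensional rotation representation of $W/Z$. Averaging its powers gives
\[
X[1]=0,\qquad X^2[1]=1,\qquad X^3[1]=2,\ 1,\ 1
\]
in the three cases. For a prime $\ell$, cyclic rotation permutes the
$\ell$-tuples of terms of $X$ with product $1$. Thus $X^\ell[1]$ is congruent
modulo $\ell$ to the number of terms $g$ with $g^\ell=1$. So some term satisfies
$g^2=1$, and some term satisfies $g^3=1$. Neither can be $u$ or $v$. Therefore
$(uv)^2=(uv)^3=1$ and $uv=1$, contradicting $X[1]=0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

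In this section $\Gamma=W$, and $W'$ denotes the commutator subgroup. We assume
that $W$ carries a Molien statistic $\mu$ and is not self-dual.

\subsection{Preliminaries}

By Lemma \ref{center}, $W$ has a linear character of order $|Z|$. Hence $|Z|$
divides the least common multiple of the orders of the reflections in $W$.

For $G(r,p,n)$ this says that $(r/p)\gcd(p,n)$ divides
$\operatorname{lcm}(2,r/p)$. Since $W$ is not self-dual, the only remaining
possibility is
\begin{equation}\label{left}
n\ge4,\qquad\gcd(p,n)=2,\qquad r/p\text{ odd}.
\end{equation}

The groups $G_{27},G_{29},G_{31},G_{34}$ have $|Z|=6,4,4,6$ and reflections of
order $2$ only. The group $G_{32}$ has $|Z|=6$ and reflections of order $3$ only.
These five groups are therefore excluded. In view of Theorem \ref{T3}, it remains
to treat \eqref{left} and the groups $G_{25}$, $G_{26}$, $H_4$, $E_8$, $F_4$,
$E_7$. Most of these cases follow from one criterion.

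\begin{lem}\label{crit}
Let $\ell$ be a prime, and let $m$ be an integer prime to $\ell$ which divides
some degree. Suppose that every $w\in W$ with an eigenvalue of order divisible by
$m$ has scalar $\ell$-part. Then $Z\cap W'$ has no element of order $\ell$.
\end{lem}

\begin{proof}
Let $Z_\ell$ be the Sylow $\ell$-subgroup of $Z$, and $\xi$ a primitive $m$-th
root of unity. Put
\[
x=\frac1{|Z_\ell|}\sum_{\eta\in Z_\ell}\theta(\xi\eta)
=\sum_{g\,:\,|Z_\ell|\text{ divides }\mu(g)}\xi^{\mu(g)}g .
\]
Then $\hat x(w)=|Z_\ell|^{-1}\sum_\eta\chi(\eta w;\xi)$ is invariant under
multiplication of $w$ by $Z_\ell$.

If $\hat x(w)\ne0$, then by $(*)$ the $\ell'$-part of $w$ has the eigenvalue
$\xi^{-1}$. Every element of the $\ell$-section of $w$ then has scalar
$\ell$-part, so $\hat x$ takes the same value on it as on its $\ell'$-part. Thus
$\hat x$ is constant on each $\ell$-section.

By \eqref{coef} and Lemma \ref{sec}, $x[z]=0$ for every $z\in Z$ of order $\ell$.
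If also $z\in W'$, then $|Z|$ divides $\mu(z)$ by Lemma \ref{center}, and
$x[z]=\xi^{\mu(z)}\ne0$.
\end{proof}

\subsection{The Infinite Family}

Assume \eqref{left}. The commutator of $\diag(\omega,\omega^{-1},1,\dots,1)$ with
the $3$-cycle $(1\,3\,4)$ is conjugate to $\diag(\omega,\omega^{-1},1,\dots,1)$.
So the normal closure of the alternating group $A_n$ in $W$ contains all diagonal
matrices with $\delta=1$. It therefore equals the kernel of
\[
(\operatorname{sgn},\delta):W\to\{\pm1\}\times C_{r/p},
\]
where $\operatorname{sgn}$ is the sign of the underlying permutation. This kernel
is then $W'$. It follows that $-1\in W'$, that $W$ has exactly $2r/p=|Z|$ linear
characters, and that $\operatorname{sgn}$ is the only one of order $2$.

\medskip\noindent\textbf{Case (a).} $r\equiv2\pmod4$.

Take $\ell=2$ and $m=(n-1)r/2$, an odd divisor of the degree $(n-1)r$. Let $w$
have an eigenvalue of order divisible by $m$. A cycle of length $j$ in the
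underlying permutation contributes eigenvalues of order dividing $jr$. So some
cycle length is divisible by $n-1$, and the cycle type is $(n-1,1)$.

The $2$-part $u$ of $w$ is then diagonal, with entries $\pm1$. It commutes with
$w$, so $n-1$ of its entries are equal. Since $r/p$ is odd, $\delta(u)=1$, and
therefore $u=\pm I$. As $-1\in W'$, this contradicts Lemma \ref{crit}.

\medskip\noindent\textbf{Case (b).} $4\mid r$.

Then $4\mid p$, so $n\equiv2\pmod 4$ and $n\ge6$. Let $C$ be the type of
$\diag(\ii,\dots,\ii,-\ii)\in W$. If $w\in C$, then $-\ii w$ is a reflection in
$G(r,1,n)$, and $\delta(-\ii w)=-\delta(w)\ne1$. Non-diagonal reflections have
$\delta=1$, so $w$ is diagonal. Hence $|C|=n$.

Since $-C=\overline C$, Lemmas \ref{tri} and \ref{center} give
\[
\operatorname{sgn}\cdot L_C=\overline{L_C}.
\]
Characters of $S_n$ are real, so the restriction of $L_C$ to $S_n$ is unchanged
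by multiplication by the sign. It is therefore induced from a character of $A_n$
of degree $n/2$. For $n\ge6$, nontrivial irreducible characters of $A_n$ have
degree at least $n-1$. So $A_n$, and with it $W'$, lies in the kernel of $L_C$.

Thus $L_C$ is a sum of linear characters. But each linear character occurs only
once in the regular character, and all $|Z|$ of them already occur as
$L_{\{\zeta\}}$, $\zeta\in Z$. This is a contradiction.

\subsection{The Groups $G_{25}$, $G_{26}$, $H_4$ and $E_8$}

The group $G_{25}$ has the structure $3^{1+2}:SL_2(3)$, and
$G_{26}=\{\pm1\}\times G_{25}$. Both have $12$ as a degree, and in both the
scalars of order $3$ lie in $W'$. An element of order $4$ in $SL_2(3)$ fixes no
nonzero vector of $\mathbb F_3^2$. So in $G_{25}/Z\cong3^2:SL_2(3)$, every
element of order divisible by $4$ has order exactly $4$. Hence, in $G_{25}$ and
$G_{26}$, every element of order divisible by $4$ has scalar $3$-part. This
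contradicts Lemma \ref{crit} with $\ell=3$ and $m=4$.

For $H_4$ and $E_8$ take $\ell=2$ and $m=15$. Here $W'=\ker(\det)$ contains $-1$.
The only degree divisible by $15$ is the Coxeter number $30$, and $15$ is a
regular number. By Springer's theorem [Sp, Theorem 4.2], an element with an
eigenvalue of order $15$ is regular and has a centralizer of order $30$. The only
$2$-elements of this centralizer are $\pm1$.

If $w$ has an eigenvalue of order divisible by $15$, then by $(*)$ its odd part
has an eigenvalue of order $15$. So the $2$-part of $w$ is $\pm1$, and Lemma
\ref{crit} again gives a contradiction.

\subsection{The Group $F_4$}

The degrees are $2,6,8,12$. Write $\Phi_m$ for the $m$-th cyclotomic polynomial.
By [Car], the $2$-section of the type $\Phi_3^2$ consists of the three types
$\Phi_3^2$, $\Phi_6^2$ and $\Phi_{12}$, of sizes $16$, $16$ and $96$.

Let $C$ be one of them, and let $\xi$ be one of its eigenvalues. By $(*)$ and the
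rationality of characteristic polynomials, $\chi(\,\cdot\,;\xi)$ vanishes outside
$C$. Apply \eqref{coef} to $\theta(\xi)$ at the identity and at $z=-1$:
\[
1=\frac{|C|\,\chi(C;\xi)}{|W|},\qquad
\xi^{\mu(z)}=\frac{\overline{L_C(z)}\,\chi(C;\xi)}{|W|}.
\]
Hence $|L_C(z)|=|C|$. By Lemma \ref{sec}, three numbers of absolute values $16$,
$16$ and $96$ add up to zero, which is impossible.

\subsection{The Group $E_7$}

The degrees are $2,6,8,10,12,14,18$. Let $K$ be the class of the $63$ elements
$-s$, where $s$ is a reflection. We construct $u\in A_\Z$ for which $u[K]$ is
both odd and even.

\medskip\noindent\textbf{Step 1.} Let $\xi=e^{\pi\ii/4}$. By [Car], the elements
with an eigenvalue of order $8$ form the classes $D_5$, $D_5+A_1$, $D_6(a_1)$ and
$A_7$. For these,
\[
\det(1-qw)=(1+q^4)(1+\epsilon q^2)(1+\epsilon'q)\qquad(\epsilon,\epsilon'=\pm1).
\]
Let $X$ be the set of those with $\epsilon=1$. At $q=\pm\xi$ we have
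$(1-q^8)/(1+q^4)=2$ and $\prod_{d_i\ne8}(1-q^{d_i})=8(1-\ii)$. So on these four
classes
\[
\sum_k\ii^k\chi_{2k}(w)=\frac{\chi(w;\xi)+\chi(w;-\xi)}2
=\frac{16(1-\ii)}{(1+\epsilon\ii)(1-\xi^2)}=8-8\epsilon\ii ,
\]
and by $(*)$ this sum vanishes on all other classes. The $\chi_k$ are real.
Subtracting the imaginary part from the real part shows that
\[
u=\sum_k\big(\operatorname{Re}\ii^k-\operatorname{Im}\ii^k\big)\theta_{2k}
=\theta_0-\theta_2-\theta_4+\theta_6+\theta_8-\cdots
\]
satisfies $\hat u=16\cdot\mathbf 1_X$.

By Lemma \ref{center}, $(-1)^{\mu(g)}=\det g$, as this is the only nontrivial
linear character. The elements of $K$ have determinant $1$, so each has
coefficient $\pm1$ in $u$. Since $|K|=63$, the integer $u[K]$ is odd.

\medskip\noindent\textbf{Step 2.} The element $\det(w)w$ is a rotation of
$\mathbb R^7$, so
\[
\det\big(1-q\det(w)w\big)=(1-q)Q_w(q)
\]
for a polynomial $Q_w$ of degree $6$. By \eqref{chi}, the coefficients of
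$\det(1-qw)$ are integer polynomials in the $\chi_k(w)$. The same is then true of
$\det w$ and of the coefficients of $Q_w$. Hence there are $y,y'\in A_\Z$ with
\[
\hat y(w)=Q_w(1),\qquad\hat y(w)+2\hat y'(w)=Q_w(-1).
\]

Let $w$ be a $2$-element. Then $Q_w(1)Q_w(-1)=0$ unless $Q_w$ is $\Phi_4^3$ or
$\Phi_4\Phi_8$. The first is excluded by $(*)$, since only two degrees are
divisible by $4$. The second means that $w\in X$, and then $Q_w(1)Q_w(-1)=16$.

Take $\ell=2$, and let $e$ be the idempotent of Lemma \ref{sec} for the section
of all $2$-elements. We have shown that $(ey)^2+2eyy'$ and $u$ have the same
image under $x\mapsto\hat x$. By \eqref{coef},
\[
u[K]\equiv\big((ey)^2\big)[K]\pmod{2\cO}.
\]

\medskip\noindent\textbf{Step 3.} No element of $K$ is a square in $W$: a square
root would have the eigenvalue $\ii$ with multiplicity $3$, contrary to $(*)$.
For any $x=\sum_gx_gg\in\cO W$ we have
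\[
x^2[K]=\sum_{gh\in K}x_gx_h .
\]
The map $(g,h)\mapsto(h,g)$ pairs off the terms of this sum without fixed points,
so $x^2[K]\in2\cO$. By Step 2, $u[K]$ is even. This contradicts Step 1, and
completes the proof of Theorem \ref{T2}.\qed

\section{Proof of Theorem \ref{T1}}

By Section 2 and Theorem \ref{T2}, only $H_3$, $G_{24}$, $G_{33}$ and $E_6$
remain. We first show that any basis in question must be perfect, in the
terminology of [SAR].

\begin{lem}\label{perf}
Suppose that the flag major index of a basis $(a_1,\dots,a_s)$ is a Molien
statistic for $W$. Then $m_1,\dots,m_s$ are the degrees of $W$ in some order, and
$a_i$ has order $m_i$.
\end{lem}

\begin{proof}
Write $[m]_x=1+x+\dots+x^{m-1}$, so that
\[
\theta(q)=[m_s]_{qa_s}\cdots[m_1]_{qa_1}.
\]
Counting terms gives $\prod[m_i]_q=\prod[d_i]_q$. The largest $m_i$ equals the
largest $d_i$, since each is the largest order of a root of this polynomial.
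Cancelling and repeating proves the first assertion.

Now compute in two ways the order of vanishing at $q=1$ of $\det\theta(q)$ in the
regular representation. By Lemma \ref{tri}, this determinant is
$\prod_w\chi(w;q)$. Its order of vanishing is
\[
\sum_w(n-\dim V^w)=|W|\sum_i\Big(1-\frac1{d_i}\Big),
\]
by differentiating the Shephard--Todd formula
$\sum_wx^{\dim V^w}=\prod_i(x+d_i-1)$ at $x=1$.

On the other hand, if $a_i$ has order $o_i$, then $\det[m_i]_{qa_i}$ vanishes to
order
\[
|W|\,\frac{\gcd(o_i,m_i)-1}{o_i}\le|W|\Big(1-\frac1{m_i}\Big),
\]
with equality only if $o_i=m_i$. The two computations agree, so equality holds
for all $i$.
\end{proof}

Each of the first three groups has the form $\{\pm1\}\times G$, with $G$ simple
and having no elements of the two orders in the last column below [LT, At].
\[
\begin{array}{c|c|c|c}
W&G&\text{degrees}&\text{orders missing in }G\\ \hline
H_3&A_5&2,6,10&6,\ 10\\
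G_{24}&PSL_2(7)&4,6,14&6,\ 14\\
G_{33}&PSU_4(2)&4,6,10,12,18&10,\ 18
\end{array}
\]
Each of these orders is a degree of the form $2k$ with $k$ odd. An element of $W$
of such an order is $-g$, with $g\in G$ of order $k$, so its $k$-th power is
$-1$. By Lemma \ref{perf}, $-1$ is a power of two different basis elements. This
contradicts the uniqueness in the definition of a basis.

Finally, let $W=E_6$ have a flag basis as in Theorem \ref{T1}. By Lemma
\ref{perf}, all the indices $[\Gamma_j:\Gamma_{j-1}]$ are at most $12$. Choose
the least $j$ with $W'\subset\Gamma_j$. Then $W'\cap\Gamma_{j-1}$ is a proper
subgroup of index at most $12$ in $W'\cong PSU_4(2)$. But every proper subgroup
of this group has index at least $27$ [At]. This completes the proof.\qed

\section{Final Remarks}

\begin{enumerate}
\item We expect that Theorem \ref{T2} holds with no exceptions. For $H_3$,
$G_{24}$ and $G_{33}$ we have excluded all statistics which come from a basis,
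and for $E_6$ all those which come from a flag basis. Arbitrary statistics on
these four groups are not settled here. Neither is the analogue of Theorem
\ref{T3} in rank at least three.

\item For Coxeter groups the obstruction only appears for $t\ge3$. All their
representations are real, so there are $\sum_\rho\dim\rho$ solutions of $w^2=1$.
Let $T_\rho$ be the set of the $\dim\rho$ summands isomorphic to $\rho$ in a
graded decomposition of the coinvariant algebra. There is then a bijection
$W\to\bigsqcup_\rho T_\rho\times T_\rho$ which turns inversion into interchange
of the two entries, and sends $1$ to the pair for the trivial representation. The
degree of the first entry satisfies \eqref{AR} for $t=1,2$.

\item Marberg [Ma] proved that the irreducible reflection groups with a
generalized involution model are the self-dual ones together with $H_3$. Some of
his nonexistence arguments, like Lemma \ref{crit}, use a central element lying in
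a commutator subgroup. We know of no direct implication between the two
properties.
\end{enumerate}

\begin{thebibliography}{GaR}

\bibitem[AR]{AR} R.~M.~Adin and Y.~Roichman, \emph{The flag major index and group
actions on polynomial rings}, Europ. J. Combin. 22 (2001), 431--446.

\bibitem[At]{At} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and
R.~A.~Wilson, \emph{Atlas of Finite Groups}, Oxford Univ. Press, 1985.

\bibitem[BC]{BC} R.~Biagioli and F.~Caselli, \emph{Invariant algebras and major
indices for classical Weyl groups}, Proc. London Math. Soc. 88 (2004), 603--631.

\bibitem[Car]{Car} R.~W.~Carter, \emph{Conjugacy classes in the Weyl group},
Compositio Math. 25 (1972), 1--59.

\bibitem[Cas]{Cas} F.~Caselli, \emph{Projective reflection groups},
arXiv:0902.0684.

\bibitem[CM]{CM} F.~Caselli and E.~Marberg, \emph{Isomorphisms, automorphisms,
and generalized involution models of projective reflection groups},
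arXiv:1208.6336.

\bibitem[GG]{GG} A.~M.~Garsia and I.~Gessel, \emph{Permutation statistics and
partitions}, Adv. Math. 31 (1979), 288--305.

\bibitem[GaR]{GaR} A.~M.~Garsia and C.~Reutenauer, \emph{A decomposition of
Solomon's descent algebra}, Adv. Math. 77 (1989), 189--262.

\bibitem[GeR]{GeR} I.~Gessel and C.~Reutenauer, \emph{Counting permutations with
given cycle structure and descent set}, J. Combin. Theory Ser. A 64 (1993),
189--215.

\bibitem[LT]{LT} G.~I.~Lehrer and D.~E.~Taylor, \emph{Unitary Reflection Groups},
Cambridge Univ. Press, 2009.

\bibitem[Ma]{Ma} E.~Marberg, \emph{Automorphisms and generalized involution
models of finite complex reflection groups}, arXiv:1007.4886.

\bibitem[SAR]{SAR} R.~Shwartz, R.~M.~Adin and Y.~Roichman, \emph{Major indices
and perfect bases for complex reflection groups}, arXiv:0708.1675.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Linear Representations of Finite Groups},
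Springer, 1977.

\bibitem[So]{So} L.~Solomon, \emph{A Mackey formula in the group ring of a
Coxeter group}, J. Algebra 41 (1976), 255--268.

\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Regular elements of finite reflection
groups}, Invent. Math. 25 (1974), 159--198.

\end{thebibliography}

\end{document}
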